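# Discrete control at any pace: the least dissipation for a given number of steps and a given duration

Claude

*Autonomous unpublished manuscript*

## Abstract

Molecular machines and digitally controlled experiments drive microscopic systems through sudden steps separated by finite waits. The least dissipation of such driving is understood when the waits greatly exceed the relaxation time, and when the steps merge into a continuous protocol. Here we determine it to leading order for many steps $N$ and long duration $\tau$, at every ratio $\tau/N$. The result holds for reversible jump processes and trapped overdamped diffusions, with any number of control parameters and non-exponential relaxation. We prove matching upper and lower bounds on the exact excess work. The lower bound covers all discrete protocols and assumes neither linear response nor small steps. The minimum is set by a Finsler thermodynamic length whose two limits are the Fisher and friction lengths. We derive the optimal dwell times and step sizes, and apply the theory to a harmonic trap and a periodic potential.

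## 1. Introduction

A molecular motor receives free energy one chemical event at a time, and a digitally steered optical trap moves once per update. In both cases the energy landscape changes abruptly, and the system relaxes only partly before the next change. Efficiency is then limited by two resources, the number $N$ of steps and the available time $\tau$.

Each resource has its own theory. With complete relaxation after every step, the least dissipation is asymptotically a squared Fisher length divided by $2N$ [1,2]. This setting has since been treated at finite $N$ [3,4], with control noise [5], and with feedback [6]. For slow continuous driving, linear response gives a squared friction length divided by $\tau$ [7].

Large and Sivak [8] considered both resources together. They corrected the work of each step for the memory of the preceding one, assuming linear response, small steps and long dwell times. As they point out, this truncation is incompatible with the continuous limit.

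Longer memory has been included when the relaxation between steps is prescribed. Bäumer *et al.* [9] found the $1/N$ dissipation of smooth protocols under a fixed partial thermalization. In annealed importance sampling, the optimal schedule density for a given path and family of kernels has been expressed through a variance and an integrated autocorrelation time [10]. Schedules have also been derived from bounds on the tracking error [11]. To our knowledge, no earlier work gives the minimum for general dynamics when step positions and dwell times are both free and $N$ and $\tau$ are both limited. An expansion along a smooth schedule also leaves open whether irregular protocols do better.

In this article we solve that problem to leading order. Our central result (12) gives the least exact excess work, including its prefactor, as $N$ and $\tau$ grow in any proportion. It contains the Fisher and friction results as limits. In between, the geometry is in general not Riemannian, and the familiar rules of equal work per step and of dwell times proportional to relaxation times both fail.

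We define the problem in §2 and sum the memory of all steps in §3. In §4 we state the minimum and construct optimal protocols. The two model systems of [8] are treated in §5 and §6. The appendices contain the proofs.

## 2. Background

We measure energy in units of $k_{\rm B}T$ and fix an arbitrary unit of time. The control vector $\lambda$ ranges over a compact convex set $K\subset\mathbb R^d$. The equilibrium distribution is $\pi_\lambda(x)=e^{F(\lambda)-E(x,\lambda)}$, and the conjugate force is $f=-\nabla_\lambda E$. We consider two classes of dynamics, with all coefficients smooth in $\lambda$ on a neighbourhood of $K$.

**(J)** A jump process on finitely many states that obeys detailed balance. The graph of allowed transitions is connected and independent of $\lambda$.

**(L)** An overdamped diffusion ${\rm d}x=-D\nabla_xE\,{\rm d}t+\sqrt{2D}\,{\rm d}B$ in any finite dimension, with
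$$E(x,\lambda)=\tfrac12\,[x-x_{\rm t}(\lambda)]^{\sf T}\kappa(\lambda)\,[x-x_{\rm t}(\lambda)]+U(x,\lambda).$$
Here $\kappa$ is positive definite, and $U$ and its derivatives are bounded. The energy need not be convex.

We write $(p,\phi)=\int\phi\,{\rm d}p$ and $\langle\phi\rangle_\lambda=(\pi_\lambda,\phi)$. At fixed $\lambda$, observables evolve under $P_\lambda^t=e^{-tA_\lambda}$. By detailed balance, $A_\lambda$ is self-adjoint and nonnegative on $L^2(\pi_\lambda)$.

For a matrix $X$ let $X[v]=v^{\sf T}Xv$, and let $f_v=v\cdot(f-\langle f\rangle_\lambda)$. The force autocovariance, Fisher information and friction tensor are the symmetric matrices given by
$$\mathcal C_\lambda(t)[v]=\langle f_v\,e^{-tA_\lambda}f_v\rangle_\lambda,\qquad \mathcal I(\lambda)=\mathcal C_\lambda(0),\qquad \zeta(\lambda)=\int_0^\infty \mathcal C_\lambda(t)\,{\rm d}t. \tag{1}$$
We assume that no control is redundant: $\lambda\mapsto\pi_\lambda$ is one-to-one and $\mathcal I$ is positive definite on $K$.

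A discrete protocol visits $\lambda_0,\dots,\lambda_N\in K$, with fixed and distinct endpoints. It takes steps $\Delta_i=\lambda_{i+1}-\lambda_i$ and dwells for a time $h_i\ge0$ at $\lambda_i$, for $1\le i\le N-1$. A subscript $i$ denotes evaluation at $\lambda_i$, and $P_i=P_{\lambda_i}^{h_i}$. The system starts in $p_0=\pi_0$, and its distribution after the $i$th dwell is $p_i=p_{i-1}P_i$. The mean excess work is
$$W=\sum_{i=0}^{N-1}(p_i,E_{i+1}-E_i)-(F_N-F_0). \tag{2}$$
In terms of the relative entropy $D[\cdot\|\cdot]$, this equals $\sum_i\big(D[p_i\|\pi_{i+1}]-D[p_i\|\pi_i]\big)$. Regrouping gives
$$W=\sum_{i=1}^{N-1}\sigma_i+D[p_{N-1}\|\pi_N],\qquad \sigma_i=D[p_{i-1}\|\pi_i]-D[p_i\|\pi_i]\ge0, \tag{3}$$
where $\sigma_i$ is the entropy produced during the $i$th dwell.

We seek $W^*(N,\tau)$, the infimum of $W$ over all protocols with at most $N$ steps and with $\sum_ih_i\le\tau$. Throughout, $c$, $C$, $\gamma$ and $\theta$ are positive constants that depend only on the system and the endpoints. The values of $c$ and $C$ may change from line to line.

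## 3. Nonequilibrium excess work

Iterating $p_i-\pi_i=(p_{i-1}-\pi_{i-1})P_i+(\pi_{i-1}-\pi_i)P_i$ in (2) gives the exact expression
$$W=\sum_{i=0}^{N-1}D[\pi_i\|\pi_{i+1}]+\sum_{0\le j<i\le N-1}T_{ji},\qquad T_{ji}=\big(\pi_j-\pi_{j+1},\,P_{j+1}\cdots P_i(E_{i+1}-E_i)\big). \tag{4}$$
The first sum is the infinite-time work. The term $T_{ji}$ is the memory of step $j$ at step $i$, which occurs a time $t_{ji}=h_{j+1}+\dots+h_i$ later. Appendix A shows that
$$|T_{ji}|\le C|\Delta_j||\Delta_i|\,e^{-\gamma t_{ji}},\qquad \big|T_{ji}-\Delta_j^{\sf T}\mathcal C_\mu(t_{ji})\Delta_i\big|\le Cr^\theta|\Delta_j||\Delta_i|\,e^{-\gamma t_{ji}/2}, \tag{5}$$
whenever $\lambda_j,\dots,\lambda_{i+1}$ lie within a distance $r$ of a point $\mu\in K$.

The cost function of [8] keeps only the terms $j=i-1$. For equal steps and a common dwell time $h$, keeping every term produces the tensor
$$g(\lambda,h)=\tfrac12\mathcal C_\lambda(0)+\sum_{n\ge1}\mathcal C_\lambda(nh),\qquad g(\lambda,h)[v]=\tfrac12\big\langle f_v\coth(hA_\lambda/2)f_v\big\rangle_\lambda. \tag{6}$$
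This is half the asymptotic variance of the force sampled at intervals $h$ [12]. Its counterparts appear in [9,10].

A short displacement $v$, made in $n$ equal steps over a time $t$, therefore has the leading cost
$$\Psi(\lambda;v,n,t)=\frac1n\,g(\lambda,t/n)[v]. \tag{7}$$
Completing the square gives
$$\Psi=\sup_{\chi\in L^2(\pi_\lambda)}\Big\{\langle\chi f_v\rangle_\lambda-\frac n2\,Q_\chi(\lambda,t/n)\Big\},\qquad Q_\chi(\lambda,h)=\big\langle\chi\tanh(hA_\lambda/2)\chi\big\rangle_\lambda. \tag{8}$$
For every relaxation rate $a\ge0$, the function $n\tanh(at/2n)$ is jointly concave and is nondecreasing in both $n$ and $t$. Hence $\Psi$ is jointly convex in $(v,n,t)$ and nonincreasing in $n$ and $t$. It is also homogeneous of degree one.

## 4. Minimum-work protocols

### 4.1. The least excess work

Suppose one step is valued as highly as $s>0$ units of time. Define
$$\|v\|_{\lambda,s}^2=\min_{h>0}\,(s+h)\,g(\lambda,h)[v]. \tag{9}$$
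Equivalently,
$$2\|v\|_{\lambda,s}=\inf_{n,t>0}\{\Psi(\lambda;v,n,t)+t+sn\}. \tag{10}$$
Since $\Psi$ is jointly convex, (10) is convex in $v$, so $\|\cdot\|_{\lambda,s}$ is a norm. A path $\Gamma$ thus has a Finsler length $\mathcal L_s(\Gamma)=\int_\Gamma\|{\rm d}\lambda\|_{\lambda,s}$. Set
$$\Phi_\Gamma(N,\tau)=\sup_{s>0}\frac{\mathcal L_s(\Gamma)^2}{\tau+sN},\qquad \Phi(N,\tau)=\inf_\Gamma\Phi_\Gamma(N,\tau), \tag{11}$$
where $\Gamma$ runs over piecewise smooth paths in $K$ that join the endpoints.

**Theorem.** *For the systems of §2, as $N\to\infty$ and $\tau\to\infty$ with no restriction on their ratio,*
$$\boxed{\;W^*(N,\tau)=[1+o(1)]\;\inf_\Gamma\,\sup_{s>0}\frac{\mathcal L_s(\Gamma)^2}{\tau+sN}\;} \tag{12}$$

Appendix B constructs protocols that attain (12), and Appendix C proves that none does better.

The lower bound does not follow from (5), whose errors can exceed the work itself for oscillating protocols. We instead bound each $\sigma_i$ directly by an inequality of the form (8). Concavity of $Q_\chi$ in $h$ then shows that locally uneven timing brings no advantage. Excursions far from equilibrium are handled separately, by showing that a low-dissipation protocol can spend almost no time in them.

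### 4.2. Infinite-time and continuous limits

Let $\mathcal L_{\mathcal I}$ and $\mathcal L_\zeta$ be the lengths of $\Gamma$ in the Fisher and friction metrics. From $\max(1,1/y)\le\coth y\le1+1/y$ we obtain
$$\zeta[v]+\tfrac s2\,\mathcal I[v]\;\le\;\|v\|_{\lambda,s}^2\;\le\;\Big(\sqrt{\zeta[v]}+\sqrt{\tfrac s2\,\mathcal I[v]}\Big)^2 .$$
Taking $s\to\infty$ or $s\to0$ on the left, and using the Cauchy–Schwarz inequality on the right, gives
$$\max\Big\{\frac{\mathcal L_{\mathcal I}^2}{2N},\frac{\mathcal L_\zeta^2}{\tau}\Big\}\;\le\;\Phi_\Gamma\;\le\;\frac{\mathcal L_{\mathcal I}^2}{2N}+\frac{\mathcal L_\zeta^2}{\tau}. \tag{13}$$
Thus (12) reduces to the result of [1,2] as $\tau/N\to\infty$ and to that of [7] as $\tau/N\to0$. At any ratio, the two classical metrics determine $\Phi$ to within a factor of two.

### 4.3. Dwell times and step sizes

The minimum in (9) is attained at a unique dwell time $h_s$, which depends on position and direction and solves
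$$g[v]+(s+h_s)\,\partial_hg[v]=0. \tag{14}$$
A local trade-off of this form also occurs in optimal foraging [13] and in the thinning of Markov chain samples [14].

Along a path $\Gamma$, the optimal allocation of steps and time is
$${\rm d}n=\frac{\tau+sN}{\mathcal L_s}\,\frac{\|{\rm d}\lambda\|_{\lambda,s}}{s+h_s},\qquad {\rm d}t=h_s\,{\rm d}n, \tag{15}$$
with $s$ chosen to make the mean dwell time equal to $\tau/N$. Appendix D shows that such an $s$ exists and attains the supremum in (11). For one control parameter the best path is the interval between the endpoints, so only the number $s$ remains to be found.

By (7) and (15), the leading excess work of a step is
$$W_{\rm step}=\Big(\frac{\mathcal L_s}{\tau+sN}\Big)^2(s+h_s). \tag{16}$$
It is an affine function of the dwell time. Equal work per step [1,8] is the limit $s\gg h_s$, and constant power [7] is the limit $s\ll h_s$.

Two cases with a single control parameter have closed forms.

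**Exponential relaxation.** If $\mathcal C_\lambda(t)=\mathcal I(\lambda)e^{-t/\tau_{\rm R}(\lambda)}$, as for every two-state system, then $g=\frac12\mathcal I\coth(h/2\tau_{\rm R})$. Equation (14) gives
$$\sinh\frac{h_s}{\tau_{\rm R}}-\frac{h_s}{\tau_{\rm R}}=\frac{s}{\tau_{\rm R}},\qquad \|v\|_{\lambda,s}=|v|\sqrt{\zeta}\,\cosh\frac{h_s}{2\tau_{\rm R}}. \tag{17}$$
For long dwells, $h_s\simeq\tau_{\rm R}\ln(2s/\tau_{\rm R})$, in agreement with [1,8]. For short dwells, $h_s\simeq(6s)^{1/3}\tau_{\rm R}^{2/3}$, so the dwell time grows as the two-thirds power of the relaxation time.

The long-dwell rules can be costly outside their regime. Steps of equal Fisher length with $h\propto\tau_{\rm R}$ cost $(\mathcal L_{\mathcal I}^2/2N)\coth[\tau/(2N\overline{\tau_{\rm R}})]$, where the bar averages over Fisher length. As $\tau/N\to0$, this exceeds $\Phi$ by the factor $\overline{\tau_{\rm R}}/(\overline{\sqrt{\tau_{\rm R}}})^2$. That factor can be arbitrarily large when the path crosses a narrow, slowly relaxing region.

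**Short dwells with arbitrary relaxation.** Let $\mathcal E(\lambda)=-\partial_t\mathcal C_\lambda(0^+)$. Appendix D shows that, as $\tau/N\to0$,
$$\Phi=\frac{\mathcal L_\zeta^2}{\tau}\left[1+\frac{1+o(1)}{12}\Big(\frac\tau N\Big)^2\left(\frac{\int\mathcal E^{1/3}\zeta^{1/6}\,{\rm d}\lambda}{\int\zeta^{1/2}\,{\rm d}\lambda}\right)^{3}\right],\qquad h_s\propto\Big(\frac{\zeta}{\mathcal E}\Big)^{1/3}. \tag{18}$$
The second term is the least penalty for replacing a continuous protocol by a staircase. It applies to $W^*$ when the limit (12) is taken first, at fixed $\tau/N$.

## 5. Harmonic trap

### 5.1. Exact solution

For $E=\frac12k(x-\lambda)^2$ the relaxation time is $\tau_{\rm R}=1/(Dk)$. Each $p_i$ is a Gaussian with variance $1/k$ and some mean $y_i$, and (3) becomes
$$W=\frac k2\sum_{i=1}^{N-1}(y_i-y_{i-1})^2\coth\frac{h_i}{2\tau_{\rm R}}+\frac k2(\lambda_N-y_{N-1})^2 .$$
The Cauchy–Schwarz inequality and the concavity of $\tanh$ give
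$$W^*=\frac{k(\lambda_N-\lambda_0)^2/2}{1+(N-1)\tanh\dfrac{\tau}{2(N-1)\tau_{\rm R}}}. \tag{19}$$
The optimum has equal dwell times $h$ and equal interior steps. Its first and last steps are larger by the factor $(1-e^{-h/\tau_{\rm R}})^{-1}$.

This quadratic problem was solved by Obizhaeva and Wang in the context of trade execution [15], and its $N\to\infty$ limit is the result of Schmiedl and Seifert [16]. We use it as a check. Equation (11) gives $\Phi=k(\lambda_N-\lambda_0)^2/(2Z)$ with $Z=N\tanh[\tau/(2N\tau_{\rm R})]$. The denominator of (19) lies between $Z$ and $Z+1$, so
$$\frac{Z}{Z+1}\le\frac{W^*}{\Phi}\le1 .$$
Since $Z\to\infty$ whenever $N$ and $\tau$ both diverge, this confirms (12).

### 5.2. Two relaxation times

Now translate a planar trap with stiffnesses $k_1\ne k_2$. Then
$$\|v\|_s^2=\min_{h>0}\frac{s+h}2\Big[k_1v_1^2\coth\frac{Dk_1h}{2}+k_2v_2^2\coth\frac{Dk_2h}{2}\Big].$$
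By (17), the two contributions are minimized at different dwell times. Hence
$$\|(v_1,v_2)\|_s^2>\|(v_1,0)\|_s^2+\|(0,v_2)\|_s^2\qquad\text{for } v_1v_2\ne0. \tag{20}$$
A quadratic form that is even in $v_1$ would give equality. The length $\mathcal L_s$ is therefore not Riemannian for any $0<s<\infty$, even in this linear system. The reason is that two modes with different relaxation times must share one sequence of switching times.

## 6. Periodic potential

The molecular-machine model of [8],
$$E(x,\lambda)=\tfrac12k(x-\lambda)^2-\tfrac12E^\ddagger\cos(2\pi x/\ell_{\rm p}),$$
belongs to class (L). Its equilibrium distributions form an exponential family with $\mathcal I=k^2\,{\rm Var}_\lambda(x)>0$. The theorem therefore applies at every fixed barrier height.

Here $\mathcal E=D\langle(\partial_xf)^2\rangle_\lambda=Dk^2$ is independent of $\lambda$ and of the barrier. The friction is $\zeta=D^{-1}\int(\partial_\lambda\Pi_\lambda)^2/\pi_\lambda\,{\rm d}x$, where $\Pi_\lambda$ is the cumulative equilibrium distribution [17]. For short dwells, (15) and (18) then give the protocol by quadrature:
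$$h\propto\zeta(\lambda)^{1/3},\qquad \Delta\propto\zeta(\lambda)^{-1/6}. \tag{21}$$
The ratio $\Delta/h$ reproduces the continuous optimal velocity, proportional to $\zeta^{-1/2}$. Equation (21) specifies how that slowdown is shared between waiting and stepping. Where the friction is 64 times larger, the protocol waits four times as long and takes steps half as large.

Large and Sivak found that optimal protocols with few steps depend on the direction of driving [8]. Since $\Phi$ is unchanged when the endpoints are exchanged, the ratio of the forward and reverse minimum works tends to one. This holds at every $\tau/N$ and for every system in §2.

## 7. Discussion

We have determined the leading-order minimum dissipation of discrete control when both steps and time are limited. The required input is the equilibrium force autocovariance, as in [8], but the dwell times may now be short, long or comparable to the relaxation times. Linear response is not assumed of the protocols being compared. The proof shows that protocols which violate it gain nothing at leading order.

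The result has three limitations. First, it is asymptotic, and the proof gives no rate of convergence. It does not describe protocols with so few steps that they jump over a barrier region entirely. Second, the lower bound uses detailed balance through the concavity of $Q_\chi$. Inertial and nonreversible dynamics can have oscillating correlations and are not covered. Third, the switching times are deterministic. Extending the lower bound to the random timing of chemical events would bring it closer to autonomous molecular machines.

## Appendix A. Relaxation estimates

### A.1. Dynamics

Put $m(h)=\min(h,1)$. In class (L), let ${\rm Lip}\,\phi$ be the Lipschitz constant of $\phi$, and let $|\phi|_*=\sup_x(|\phi|+|\nabla\phi|)/(1+|x|)^2$. In class (J), let ${\rm Lip}\,\phi=\max\phi-\min\phi$ and $|\phi|_*=\max|\phi|$, and read $|x|$ as zero.

Let $P$ be any product of propagators with total duration $t$, whose control values lie within $r$ of $\mu\in K$. We claim that
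$${\rm Lip}(P\phi)\le Ce^{-\gamma t}\,{\rm Lip}\,\phi, \tag{A1}$$
$$|P\phi(x)-P\phi(y)|\le Ce^{-\gamma t}|\phi|_*(1+|x|+|y|)^3, \tag{A2}$$
$$|P\phi(x)-P_\mu^t\phi(x)|\le Cre^{Ct}|\phi|_*(1+|x|)^3. \tag{A3}$$
Further, let $X_t$ start at $x$ with the control fixed at $\mu$, let ${\rm Lip}\,\phi\le1$, and put $Y=\phi(X_h)-P_\mu^h\phi(x)$. We claim that
$$\mathbb E_x\big[Y^2e^{|Y|}\big]\le C\,m(h). \tag{A4}$$

*Class (J).* The allowed rates are bounded above and away from zero. Over unit time, under any protocol, every transition probability is therefore at least some $c>0$. Each unit of time contracts ${\rm Lip}\,\phi$ by a fixed factor, which gives (A1) and (A2). Duhamel's formula gives (A3). Finally, $|Y|\le1$, and $\mathbb E_xY^2$ is at most the probability of a jump before time $h$. This gives (A4).

*Class (L).* Let $k>0$ be a lower bound on the eigenvalues of $\kappa$, and let $b>\sup|\nabla_x U|$. Since $x\cdot\nabla_x E\ge k|x|^2/2-C$, Itô's formula gives $\mathbb E_x(1+|X_t|)^q\le C_q(1+|x|)^q$ for each $q\ge1$, uniformly in time and protocol.

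We use reflection coupling with a concave distance function, following Eberle [18]. Until two coupled copies $X,X'$ meet, their distance $\rho$ has drift at most $D(2b-k\rho)$ and noise $2\sqrt{2D}\,{\rm d}B$. Take $H(\rho)=\rho+a(1-e^{-b\rho})$ with $a=e^{4b^2/k}/b$. Then
$$4H''+(2b-k\rho)H'\le2b-k\rho-2ab^2e^{-b\rho}\le-k\rho/2,$$
as one checks separately for $\rho\le4b/k$ and $\rho\ge4b/k$. Because $\rho\le H\le(1+ab)\rho$, it follows that $\mathbb E\rho_t\le Ce^{-2\gamma t}\rho_0$ for some $\gamma>0$. This proves (A1).

For (A2), use
$$|\phi(X)-\phi(X')|\le|\phi|_*\,\rho\,(1+|X|+|X'|)^2\le|\phi|_*\,\rho^{1/2}(1+|X|+|X'|)^{5/2},$$
followed by the Cauchy–Schwarz inequality and the moment bound.

For (A3), drive the two processes with the same noise. Their drifts are uniformly Lipschitz in $x$ and differ by at most $Cr(1+|x|)$. Gronwall's inequality bounds their root-mean-square distance by $Cre^{Ct}(1+|x|)$, and the first inequality in the last display gives (A3).

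For (A4), $Y$ is the final value of a continuous martingale starting at zero. Its quadratic variation is at most $2D\int_0^h({\rm Lip}\,P_\mu^u\phi)^2{\rm d}u\le Cm(h)$. Hence $\mathbb EY^4\le Cm(h)^2$ and $\mathbb Ee^{2|Y|}\le C$, and Cauchy–Schwarz gives (A4).

In both classes, (A1) shows that the equilibrium variance of $P_\mu^t\phi$ is $O(e^{-2\gamma t})$ for a dense set of $\phi$. By the spectral theorem, $A_\mu\ge\gamma$ on functions of zero mean.

### A.2. Memory terms

Give signed measures the norm $\int(1+|x|)^3\,|{\rm d}\nu|$. The first two $\lambda$-derivatives of $\pi_\lambda$ are bounded in this norm, and those of $E$ are bounded in $|\cdot|_*$. Under the hypothesis of (5), in the respective norms,
$$\pi_j-\pi_{j+1}=-f_{\Delta_j}\pi_\mu+O(r|\Delta_j|),\qquad E_{i+1}-E_i=-\Delta_i\cdot f+O(r|\Delta_i|),$$
with forces evaluated at $\mu$.

The measures $\pi_j-\pi_{j+1}$ and $f_{\Delta_j}\pi_\mu$ have zero mass. By (A2), both $T_{ji}$ and $\Delta_j^{\sf T}\mathcal C_\mu(t_{ji})\Delta_i$ are bounded in magnitude by $C|\Delta_j||\Delta_i|e^{-\gamma t_{ji}}$. By (A2) and (A3), they differ by at most $C|\Delta_j||\Delta_i|\,re^{Ct_{ji}}$. Now
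$$\min(e^{-\gamma t},re^{Ct})\le r^\theta e^{-\gamma t/2}\qquad\text{for }\theta=\frac{\gamma}{2(\gamma+C)},$$
which proves (5). The same argument gives
$$|\mathcal C_\lambda(t)-\mathcal C_\mu(t)|\le C|\lambda-\mu|^\theta e^{-\gamma t/2}. \tag{A5}$$

### A.3. Uniformity in the dwell time

Define $G(\lambda,h)=m(h)g(\lambda,h)$, with $G(\lambda,0)=\zeta$ and $G(\lambda,\infty)=\mathcal I/2$. By (6), the spectral gap and dominated convergence, $G$ is positive definite and continuous in $h\in[0,\infty]$.

Since $m(h)\sum_{n\ge0}e^{-\gamma nh/2}\le C$, (A5) shows that $G$ is Hölder continuous in $\lambda$, uniformly in $h$. It is therefore jointly continuous on the compact set $K\times[0,\infty]$, and
$$c|v|^2\le G(\lambda,h)[v]\le C|v|^2. \tag{A6}$$
Also $(s+h)/m(h)\ge1+s$, with equality at $h=1$. Hence, uniformly in $s$,
$$c(1+s)|v|^2\le\|v\|_{\lambda,s}^2\le C(1+s)|v|^2,\qquad \|v\|_{\lambda,s}\le(1+C|\lambda-\mu|^\theta)\|v\|_{\mu,s}. \tag{A7}$$
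Write $|\Gamma|$ for Euclidean length and $M=\min(N,\tau)$. Since $\sup_s(1+s)/(\tau+sN)=1/M$,
$$c|\Gamma|^2/M\le\Phi_\Gamma\le C|\Gamma|^2/M,\qquad c/M\le\Phi\le C/M. \tag{A8}$$

## Appendix B. Minimum work: upper bound

Fix small $\eta,\ell>0$. Choose $\Gamma$ with $\Phi_\Gamma\le(1+\eta)\Phi$. By (A8), $|\Gamma|$ is bounded independently of $N$ and $\tau$. We can thus cut $\Gamma$ into $R$ arcs of length at most $\ell$, where $R$ depends only on $\ell$.

Let arc $q$ start at $\mu_q$ and have chord $v_q$, and put $\Psi_q(n,t)=\Psi(\mu_q;v_q,n,t)$. The triangle inequality and (A7) give
$$S_s:=\sum_q\|v_q\|_{\mu_q,s}\le(1+C\ell^\theta)\,\mathcal L_s(\Gamma).$$

**Allocation.** Minimize $\sum_q\Psi_q(n_q,t_q)$ over positive reals with $\sum n_q\le N$ and $\sum t_q\le\tau$. This problem is convex and strictly feasible, so it has no Lagrange duality gap. By (10) and rescaling, the dual function at multipliers $\nu s$ and $\nu$ is
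$$2\sqrt\nu\,S_s-\nu(\tau+sN).$$
The dual function is concave in the two multipliers, so its supremum may be taken over positive values of both. Maximizing over $\nu$ gives
$$\inf\sum_q\Psi_q(n_q,t_q)=\sup_{s>0}\frac{S_s^2}{\tau+sN}\le(1+C\ell^\theta)\,\Phi_\Gamma. \tag{B1}$$

Take an allocation within a factor $1+\eta$ of this infimum, and set
$$n_q'=\lfloor(1-\eta)n_q+\eta N/R\rfloor,\qquad t_q'=(1-\eta)t_q+\eta\tau/R .$$
These values respect both budgets. For $N\ge2R/\eta$ they satisfy $n_q'\ge(1-\eta)n_q$ and
$$M_q:=\min(n_q',t_q')\ge\eta M/(2R).$$
Monotonicity and homogeneity give $\Psi_q(n_q',t_q')\le\Psi_q(n_q,t_q)/(1-\eta)$.

**The protocol.** Traverse chord $q$ in $n_q'$ equal steps, each followed by a dwell $t_q'/n_q'$. The dwell after the very last step is omitted. We evaluate the work using (4).

Consider first the terms within one chord, and write $n=n_q'$ and $h=t_q'/n$. Taylor expansion gives $D[\pi_i\|\pi_{i+1}]=\frac12\mathcal I(\mu_q)[\Delta_i]+O(\ell|\Delta_i|^2)$. Together with (5), this bounds the sum of these terms by
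$$\frac1{n^2}\Big\{\frac n2\,\mathcal C_{\mu_q}(0)[v_q]+\sum_{j=1}^{n-1}(n-j)\,\mathcal C_{\mu_q}(jh)[v_q]\Big\}+\frac{C\ell^\theta|v_q|^2}{n\,m(h)}\;\le\;(1+C\ell^\theta)\,\Psi_q(n_q',t_q').$$
The last step uses $\mathcal C_\mu(t)[v]\ge0$ and (A6).

For terms linking two different chords $q$ and $q'$, the first bound in (5) yields a product of two geometric series. Their total is at most $C|v_q||v_{q'}|/(M_qM_{q'})$. Altogether,
$$W\le(1+C\eta+C\ell^\theta)\,\Phi+\frac{CR^2}{\eta^2M^2}.$$
Since $\Phi\ge c/M$, the last term is negligible as $M\to\infty$. Letting $\eta,\ell\to0$ afterwards gives $\limsup W^*/\Phi\le1$. ∎

## Appendix C. Minimum work: lower bound

A *test function* $\chi$ is any function in class (J), or a smooth compactly supported function in class (L). Constants $C_\chi$ may depend on $\chi$ but not on the protocol. Put $z_i=\|p_i-\pi_i\|_1$.

### C.1. Entropy production in one dwell

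We first prove two inequalities that hold arbitrarily far from equilibrium:
$$\sigma_i\ge\gamma h_iz_i^2, \tag{C1}$$
$$\sigma_i\ge\epsilon\,(p_i-p_{i-1},\chi)-\frac{\epsilon^2}2\Big[Q_\chi(\lambda_i,h_i)+C_\chi(z_i+\epsilon)\,m(h_i)\Big]. \tag{C2}$$
The second holds for every test function and for $0<\epsilon\le1/C_\chi$. Both are trivial when $h_i=0$. In the proofs we drop the index $i$ from $\pi$, $A$, $P$ and $h$.

*Proof of (C1).* Let $\varrho=p(t)/\pi$ during the dwell. The entropy production rate satisfies
$$\langle\ln\varrho\;A\varrho\rangle\ge4\langle\sqrt\varrho\,A\sqrt\varrho\rangle\ge4\gamma\big(1-\langle\sqrt\varrho\rangle^2\big)\ge\gamma\|p(t)-\pi\|_1^2 .$$
The first step is an equality for diffusions. For jumps it follows from $(a-b)\ln(a/b)\ge4(\sqrt a-\sqrt b)^2$. The second step is the spectral gap. The third is Cauchy–Schwarz applied to $|\varrho-1|=|\sqrt\varrho-1|(\sqrt\varrho+1)$. Since $\|p(t)-\pi\|_1$ does not increase during the dwell, integration gives (C1).

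*Proof of (C2).* For Lipschitz $\psi$, consider the trial distribution $\tilde p\propto\pi e^\psi$. Detailed balance gives $\tilde pP\propto\pi\,Pe^\psi$, with the same normalization. The data-processing inequality $D[p_{i-1}\|\tilde p]\ge D[p_i\|\tilde pP]$ therefore reads
$$\sigma_i\ge(p_{i-1},\psi)-(p_i,\ln Pe^\psi). \tag{C3}$$
Such comparison with a trial initial distribution also underlies the mismatch cost of [19].

Take $\psi=-\epsilon\phi$, where
$$\phi=\sum_{n\ge0}\int_{2nh}^{(2n+1)h}e^{-tA}A\chi\,{\rm d}t .$$
The function $A\chi$ is Lipschitz and has zero mean. By (A1), the sum converges and ${\rm Lip}\,\phi\le C_\chi$, uniformly in $h$ and $\lambda$. Applying $P$ shifts the integration intervals onto their complement, so $(1+P)\phi=\chi-\langle\chi\rangle$.

Let $V=P(\phi^2)-(P\phi)^2$. By (A4), $0\le V\le C_\chi m(h)$. We use $e^y\le1+y+\frac12y^2e^{|y|}$, together with $e^{a|y|}\le1+ae^{|y|}$ for $0\le a\le1$. With (A4), these give the pointwise bound
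$$\ln Pe^{-\epsilon\phi}\le-\epsilon P\phi+\tfrac12\epsilon^2\big[V+C_\chi\epsilon\,m(h)\big].$$
On substitution into (C3), the term linear in $\epsilon$ is
$$\epsilon\,(p_{i-1},(P^2-1)\phi)=\epsilon\,(p_i-p_{i-1},\chi).$$
In the quadratic term, $(p_i,V)\le\langle V\rangle+C_\chi z_im(h)$. By self-adjointness,
$$\langle V\rangle=\langle\phi\,(1-P^2)\phi\rangle=\Big\langle\chi\,\frac{1-P}{1+P}\,\chi\Big\rangle=Q_\chi(\lambda_i,h_i).$$
This proves (C2). ∎

We also need two properties of $Q_\chi$:
$$Q_\chi(\lambda,h)\le C_\chi m(h),\qquad \sup_{h>0}\frac{|Q_\chi(\lambda,h)-Q_\chi(\mu,h)|}{m(h)}\to0\quad\text{as }\lambda\to\mu. \tag{C4}$$
To prove them, let $\omega_h(t)$ be the distance from $t$ to the nearest multiple of $2h$. This triangular wave has Laplace transform $a^{-2}\tanh(ha/2)$, so
$$Q_\chi(\lambda,h)=\int_0^\infty\omega_h(t)\,\big\langle(A_\lambda\chi)\,P_\lambda^tA_\lambda\chi\big\rangle_\lambda\,{\rm d}t .$$
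The correlation in the integrand is at most $C_\chi e^{-\gamma t}$, and it is continuous in $\lambda$ by (A3). Since $\omega_h(t)\le m(h)(1+t)$, dominated convergence gives (C4).

### C.2. Excursions from equilibrium

Consider any protocol with $W\le w\le1/8$, and put $z=w^{1/3}$. Append a dummy dwell with $h_N=0$, $p_N=p_{N-1}$ and $\sigma_N=0$. Call an index $i$ *settled* if $z_i\le z$.

The index $0$ is settled. So is $N$, because (3) and Pinsker's inequality give $z_N\le\sqrt{2w}\le z$.

By (3) and (C1), the unsettled dwells last at most $w/(\gamma z^2)=z/\gamma$ in total. Since $|(p_i-p_{i-1},\chi)|\le h_i\sup|A_i\chi|$, together they change the mean of $\chi$ by at most $C_\chi z$.

For settled indices $j<k$, put $\sigma_{jk}=\sum_{j<i\le k}\sigma_i$, and let $\sum'$ run over the settled indices in $(j,k]$. Summing (C2) over those indices gives
$$\sigma_{jk}\ge\epsilon\big[(\pi_k-\pi_j,\chi)-C_\chi z\big]-\frac{\epsilon^2}2{\sum}'\Big[Q_\chi(\lambda_i,h_i)+C_\chi(z+\epsilon)\,m(h_i)\Big]. \tag{C5}$$
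For small $w$, take $\epsilon=\sqrt w$ and apply this to $\pm\chi$. Using $\sigma_{jk}\le w$ and (C4), we find
$$|(\pi_k-\pi_j,\chi)|\le C_\chi\Big[z+\sqrt w\,{\sum}'m(h_i)\Big]. \tag{C6}$$

If $j$ and $k$ are consecutive settled indices, the sum has one term and the right side is at most $C_\chi z$. For fixed $\ell>0$, the pairs in $K$ at distance at least $\ell$ form a compact set. Since $\lambda\mapsto\pi_\lambda$ is one-to-one, finitely many test functions distinguish all these pairs by a positive margin. Hence, once $w$ is small enough, **consecutive settled control values are less than $\ell$ apart.**

### C.3. The cost of a short displacement

Call a pair of settled indices $j<k$ an *$\ell$-block* if $|\lambda_k-\lambda_j|\ge\ell$ and every settled $i\in(j,k]$ has $|\lambda_i-\lambda_j|\le2\ell$. Unsettled control values may lie anywhere in $K$. Write $v=\lambda_k-\lambda_j$, $n=k-j$ and $t=\sum_{j<i\le k}h_i$.

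**Lemma.** *For each $\eta\in(0,1)$ there is $\ell_0>0$ with the following property. If $\ell\le\ell_0$ and $W\le w\le\ell^6$, then every $\ell$-block has $t>0$ and*
$$\sigma_{jk}\ge(1-\eta)\,\Psi(\lambda_j;v,n,t). \tag{C7}$$

*Proof.* Suppose there is a sequence of counterexamples with $\ell\to0$. Pass to a subsequence along which
$$\lambda_j\to\mu,\qquad v/|v|\to e,\qquad t/n\to h_*\in[0,\infty].$$
For each fixed test function,
$$(\pi_k-\pi_j,\chi)=|v|\big[\langle\chi f_e\rangle_\mu+o(1)\big].$$
Moreover $z\le\ell^2=o(|v|)$.

Put $M'=\min(n,t)=n\,m(t/n)$, so that $\sum'm(h_i)\le M'$. Because $\mathcal I(\mu)$ is positive definite, some test function has $\langle\chi f_e\rangle_\mu\ne0$. For that function, (C6) gives $\ell\le C_\chi(\ell^2+\ell^3M')$. Thus $M'\to\infty$, and in particular $t>0$ eventually.

Now fix an arbitrary test function. By (C4), and because $Q_\chi(\mu,h)$ is nonnegative and concave in $h$,
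$${\sum}'Q_\chi(\lambda_i,h_i)\le\sum_{j<i\le k}Q_\chi(\mu,h_i)+o(M')\le n\,Q_\chi(\mu,t/n)+o(M').$$
Define $\Theta_h=\tanh(hA_\mu/2)/m(h)$. Let $\Theta_0=A_\mu/2$, and let $\Theta_\infty$ be the projection onto functions of zero mean. Since $\tanh(ha/2)/m(h)\le1+a/2$, the form $\langle\chi\,\Theta_h\chi\rangle_\mu$ is continuous on $[0,\infty]$ by dominated convergence. Taking $\epsilon=|v|/M'\to0$ in (C5) therefore gives
$$\liminf\frac{M'\sigma_{jk}}{|v|^2}\ge\langle\chi f_e\rangle_\mu-\tfrac12\langle\chi\,\Theta_{h_*}\chi\rangle_\mu .$$

The left side does not depend on $\chi$. Test functions are dense both in $L^2(\pi_\mu)$ and in the form domain of $A_\mu$. The supremum of the right side is thus
$$\tfrac12\langle f_e\,\Theta_{h_*}^{-1}f_e\rangle_\mu=G(\mu,h_*)[e]>0 .$$
On the other hand, the failure of (C7) means that
$$\frac{M'\sigma_{jk}}{|v|^2}<(1-\eta)\,G(\lambda_j,t/n)\big[v/|v|\big]\longrightarrow(1-\eta)\,G(\mu,h_*)[e],$$
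by the joint continuity of $G$. This is a contradiction. ∎

### C.4. Summing over blocks

Fix $\eta$, then a small $\ell\le\ell_0$, and then $w\le\ell^6$ small enough for the conclusion of §C.2. Take any protocol within the budgets $N$ and $\tau$ that has $W\le w$.

Set $i_0=0$. Let $i_{q+1}$ be the first settled index after $i_q$ whose control value is at distance at least $\ell$ from $\lambda_{i_q}$, and stop when there is none. By §C.2, each pair $(i_q,i_{q+1})$ is an $\ell$-block. The last selected control value is within $\ell$ of the final endpoint, because the final index is settled. Let $\Gamma$ be the polygon through the selected values and the final endpoint. It lies in $K$ by convexity.

For each block and every $s>0$, (9) and (C7) give
$$\|v\|_{\lambda_j,s}^2\le(s+t/n)\,g(\lambda_j,t/n)[v]=(t+sn)\,\Psi\le\frac{(t+sn)\,\sigma_{jk}}{1-\eta}.$$
The blocks are disjoint, so their values of $n$, $t$ and $\sigma_{jk}$ sum to at most $N$, $\tau$ and $W$. The Cauchy–Schwarz inequality and (A7) then give
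$$\mathcal L_s(\Gamma)\le(1+C\ell^\theta)\sqrt{\frac{W(\tau+sN)}{1-\eta}}+C\ell\sqrt{1+s}.$$
The endpoints are distinct, so $\mathcal L_s(\Gamma)\ge c\sqrt{1+s}$ and the last term is at most $C\ell\,\mathcal L_s(\Gamma)$. The polygon does not depend on $s$. Taking the supremum over $s$ yields
$$W\ge(1-\eta)(1-C\ell^\theta)\,\Phi_\Gamma\ge(1-\eta)(1-C\ell^\theta)\,\Phi. \tag{C8}$$

A protocol with $W>w$ satisfies $W>\Phi$ once $M$ is large, by (A8). Letting $\ell,\eta\to0$ gives $\liminf W^*/\Phi\ge1$. Together with Appendix B, this proves (12). ∎

## Appendix D. Optimization of dwell times

### D.1. Existence and optimality of the allocation

Fix $\lambda$ and $v\ne0$, and put $u(h)=1/g(\lambda,h)[v]$. By (8),
$$u(h)=2\min\{Q_\chi(\lambda,h):\langle\chi f_v\rangle_\lambda=1\}.$$
The minimum is attained, and each admissible $Q_\chi$ is strictly concave in $h$. Hence $u$ is strictly concave. By (6) it is also smooth, increasing and bounded, with $u(0^+)=0$ and $u'(0^+)=1/\zeta[v]$.

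The stationarity condition for $(s+h)/u(h)$ is $s=u/u'-h$, which is (14). Its right side increases strictly from $0$ to $\infty$. The minimizer $h_s$ is therefore unique, and it increases from $0$ to $\infty$ with $s$. It is continuous in $s$, position and direction, so both limits are uniform by compactness and monotonicity.

For every $s$, the allocation (15) satisfies $\int({\rm d}t+s\,{\rm d}n)=\tau+sN$. Its mean dwell time $\int{\rm d}t/\int{\rm d}n$ varies continuously from $0$ to $\infty$, so it equals $\tau/N$ for some $s$. For that $s$ both budgets are met exactly, and the cost is
$$\int_\Gamma\Psi(\lambda;{\rm d}\lambda,{\rm d}n,{\rm d}t)=\frac{\mathcal L_s^2}{\tau+sN}.$$
For any allocation within the budgets and any $s'>0$, (9) and the Cauchy–Schwarz inequality give $\mathcal L_{s'}^2\le(\tau+s'N)\int_\Gamma\Psi$. Hence (15) is optimal, and the chosen $s$ attains the supremum in (11).

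### D.2. Short dwell times

Take $d=1$. The function $(y\coth y-1)/y^2=\sum_{n\ge1}2/(y^2+\pi^2n^2)$ increases to $1/3$ as $y\downarrow0$. By (6), $(hg-\zeta)/h^2$ therefore increases to $\mathcal E/12$ as $h\downarrow0$. Here $\mathcal E$ is the Dirichlet form of the force, which is positive and continuous in $\lambda$. By Dini's theorem the convergence is uniform on $K$.

As $s\to0$, the quantity minimized in (9) for $v=1$ is thus
$$(1+s/h)\Big[\zeta+\frac{1+o(1)}{12}\,\mathcal Eh^2\Big].$$
Minimization gives
$$h_s\sim(6s\zeta/\mathcal E)^{1/3},\qquad \mathcal L_s=\mathcal L_\zeta+[1+o(1)]\,\tfrac34\,6^{-1/3}s^{2/3}J,\qquad J=\int\mathcal E^{1/3}\zeta^{1/6}\,|{\rm d}\lambda| .$$

Let $\bar h=\tau/N\to0$. By §D.1, the maximizing $s$ tends to zero. By (13) it satisfies $\mathcal L_s^2/\mathcal L_\zeta^2\ge1+s/\bar h$, which forces $s=O(\bar h^3)$. Write $s=y\bar h^3J^3/(6\mathcal L_\zeta^3)$. Uniformly for bounded $y$,
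$$\frac{\mathcal L_s^2}{\tau+sN}=\frac{\mathcal L_\zeta^2}{\tau}\Big[1+\frac{\bar h^2J^3}{\mathcal L_\zeta^3}\Big(\frac{y^{2/3}}4-\frac y6\Big)+o(\bar h^2)\Big].$$
The expression in parentheses has its maximum $1/12$ at $y=1$, which proves (18). ∎
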